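\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Anti-canonical volumes of canonical $\bQ$-Fano threefolds]{A short proof of an effective bound for anti-canonical volumes of canonical $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Zou that $(-K_X)^3\leq 324$ for every canonical weak $\bQ$-Fano $3$-fold $X$. It uses neither classification results on Fano varieties nor foliations, and it yields the bound $96$.
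\end{abstract}

\keywords{weak $\bQ$-Fano threefolds, anti-canonical volumes, Euler sequence, derivations}
\subjclass[2020]{14J45, 14J30, 14J60}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$.

By a {\it weak $\bQ$-Fano variety} we mean a normal projective variety $X$ such that $-K_X$ is $\bQ$-Cartier, nef and big. We call it {\it canonical} or {\it terminal} if its singularities are so.

Canonical weak $\bQ$-Fano $3$-folds have bounded {\it anti-canonical volume} $(-K_X)^3$ by \cite{Kaw92, KMMT00}, and their classification calls for an explicit bound. The following bounds are known.
\begin{enumerate}
\item The bound $72$ holds for Gorenstein canonical Fano $3$-folds (\cite{Pro05}), and $64$ for $\bQ$-factorial terminal ones of Picard number $1$ (\cite{Nam97, Pro07}).
\item Jiang and Zou \cite{JZ23} obtained the first general bound, $324$. They pass to a Mori fiber space and treat three cases: the first by (1), the second by estimating log canonical thresholds on weak del Pezzo surfaces, and the third by results on conic bundles and the classification of Du Val del Pezzo surfaces.
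\item Jiang, Zhang and Zou \cite{JZZ25} obtained the optimal general bound, $72$, building on the case of canonical singularities and Picard number $1$ settled in \cite{JLL25}.
\item H.~Liu \cite{Liu26} proved a Kawamata--Miyaoka type inequality in all dimensions. For terminal weak $\bQ$-Fano $3$-folds it reads $c_1^3\leq 4c_1c_2$, and with Reid's formula it gives the general bound $96$. This is the shortest earlier route to (2) that we know.
\end{enumerate}

The purpose of this paper is to give a simpler proof of \cite[Theorem~1.1]{JZ23}, in the following stronger form. In view of (3) and (4), only the proof is new.

\begin{thm}\label{mainthm}
Every canonical weak $\bQ$-Fano $3$-fold $X$ satisfies
$$(-K_X)^3\leq 96.$$
In particular, $(-K_X)^3\leq 324$.
\end{thm}

As in \cite{JZ23}, a bound for the anti-canonical system follows.

\begin{cor}\label{maincor}
Every canonical weak $\bQ$-Fano $3$-fold $X$ satisfies $h^0(X,-K_X)\leq 51$.
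\end{cor}

The strategy goes back to Kawamata \cite{Kaw92} and Miyaoka \cite{Miy87}: Riemann--Roch gives $c_1c_2\leq 24$, and Bogomolov's inequality compares $c_1^3$ with $c_1c_2$. The closest earlier work is \cite{Liu26}. There the tangent sheaf is replaced by its canonical extension by $\OO_X$, and the problem is reduced to two slope estimates for this extension: subsheaves of rank one have at most half of the total degree, and quotients have non-negative degree. We keep this outline.

In \cite{Liu26} the first estimate is proved on the family of leaves of a foliation, in two cases according to whether there is a horizontal exceptional divisor. The second is taken from Ou \cite{Ou23}. Both proofs rest on the theorem of Campana and P\u{a}un on foliations of positive slope \cite{CP19} and on Druel's pseudo-effectivity theorem \cite{Dru17}, which comes from positivity of direct images. We use none of these results.

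The main point is to use a larger extension $\cE$, which takes all line bundles on a resolution into account. An invertible subsheaf $\OO(A)\subset\cE$ is then a derivation $\partial$ of the Cox ring of degree $-A$. Let $L$ be the pullback of $-K_X$. If $A\cdot L^2>0$, then sections of $mL$ are killed by a power of $\partial$ for degree reasons, so the flow of $\partial$ is polynomial and traces out rational curves. These curves have $L$-degree at least $2$ because the singularities are canonical. Hence some section survives $2m$ differentiations, which gives $2A\cdot L^2\leq L^3$. The use of a derivation of negative degree is modelled on Wahl's characterization of projective space \cite{Wah83}. For the second estimate we give a short direct argument on a Mori fiber.

Section~\ref{sec 2} collects the classical facts that we need. Section~\ref{sec 3} contains the estimate for invertible subsheaves (Theorem~\ref{thm rank one}). Section~\ref{sec 4} contains the estimate for quotients (Proposition~\ref{prop quotient}) and the proof of Theorem~\ref{mainthm}.

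\section{Preliminaries}\label{sec 2}
Our terminology for singularities and the minimal model program is that of \cite{KM}.

\subsection{Slopes and Bogomolov's inequality}
Let $Y$ be a smooth projective $3$-fold and $L$ a semi-ample and big $\bQ$-divisor on $Y$. The {\it degree} of a coherent sheaf $\cG$ is $c_1(\cG)\cdot L^2$. If $\cG\neq 0$ is torsion-free, its {\it slope} is its degree divided by its rank. Semistability and Harder--Narasimhan filtrations refer to this slope (see \cite[\S1]{Lan04}). Effective divisors have non-negative degree.

\begin{lem}\label{lem bogomolov}
If $\cG$ is a semistable torsion-free sheaf of rank $r$ and slope $\mu$, then
$$\big(c_1(\cG)^2-2c_2(\cG)\big)\cdot L\leq \frac{r\mu^2}{L^3}.$$
\end{lem}
\begin{proof}
Bogomolov's inequality, in the version for nef polarizations \cite[Theorem~3.2]{Lan04}, states that $(2rc_2(\cG)-(r-1)c_1(\cG)^2)\cdot L\geq 0$. So the left side is at most $\frac1r c_1(\cG)^2\cdot L$. The Hodge index theorem on a general member of a free system $|mL|$ gives $(c_1(\cG)^2\cdot L)\,L^3\leq (r\mu)^2$.
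\end{proof}

\subsection{Reid's Riemann--Roch formula}
\begin{thm}[{\cite[(10.2), (10.3)]{Rei87}}]\label{thm RR}
Let $X$ be a projective terminal $3$-fold and $\pi\colon Y\to X$ a resolution which is an isomorphism over the smooth locus. There are finitely many pairs of integers $0<b_i<r_i$ such that
\begin{align}
-\pi^*K_X\cdot c_2(Y)&=24\chi(\OO_X)-\sum_i\Big(r_i-\frac1{r_i}\Big),\label{eq c1c2}\\
\chi(\OO_X(-K_X))&=\frac12(-K_X)^3+3\chi(\OO_X)-\sum_i\frac{b_i(r_i-b_i)}{2r_i}.\label{eq chi}
\end{align}
\end{thm}

\subsection{Differential forms}
For a normal variety $F$, let $\Omega_F^{[p]}$ be the double dual of $\Omega^p_F$. For a Weil divisor $A$, a map $\OO_F(A)\to\Omega^{[p]}_F$ defined outside a subset of codimension $2$ extends to $F$.

The next lemma is an easy case of Bogomolov--Sommese vanishing (cf.\ \cite[Theorem~7.2]{GKKP11}). We prove it by Bogomolov's covering trick, using one fact from Hodge theory: {\it a regular form on a smooth projective variety which is exact on a dense Zariski open set is zero} (\cite[Corollaire~3.2.14]{Del71}).

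\begin{lem}\label{lem forms}
Let $F$ be a projective klt variety, $A$ an ample $\bQ$-Cartier Weil divisor on $F$, and $0\leq p<\dim F$. Then every map $\OO_F(A)\to \Omega_F^{[p]}$ is zero.
\end{lem}
\begin{proof}
Let the rational $p$-form $\omega$ be the image of the rational section $1$, and suppose that $\omega\neq0$. If $\dim F>p+1$, then a general hyperplane section is klt and $\omega$ restricts to a non-zero form on it. So we may assume that $\dim F=p+1$.

Choose $k$ with $kA$ very ample and a general $f\in H^0(F,kA)\subset\bC(F)$, and put $B=\operatorname{div}(f)+kA$. Let $\nu\colon F'\to F$ be the normalization in $\bC(F)(f^{1/k})$. Then $K_{F'}=\nu^*(K_F+(1-\frac1k)B)$, so $F'$ is klt by \cite[Lemma~5.17, Proposition~5.20]{KM}. Over the smooth locus of $F$, the function $f^{1/k}$ is a section of $\nu^*\OO_F(A)$. Hence $f^{1/k}\nu^*\omega$ is regular in codimension $1$, and so is the top-degree form $d(f^{1/k}\nu^*\omega)$. All discrepancies of $F'$ exceed $-1$, so this top-degree form stays regular on a resolution. It is exact on a Zariski open set, hence zero. That is,
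$$k\,d\omega+\frac{df}{f}\wedge\omega=0.$$
Subtracting the same equation for another general $g\in H^0(F,kA)$, we get $d(f/g)\wedge \omega=0$. The differentials $d(f/g)$ span the rational $1$-forms over $\bC(F)$, and $p<\dim F$. So $\omega=0$, a contradiction.
\end{proof}

\section{Invertible subsheaves of the Euler extension}\label{sec 3}
In this section, $Y$ is a smooth projective $3$-fold with $\Pic(Y)$ finitely generated, and $L$ is a semi-ample and big $\bQ$-divisor such that $E=K_Y+L$ is effective. We start with a standard observation on moving rational curves.

\begin{lem}\label{lem curves}
Let $U$ be a smooth variety and $\Psi\colon U\times\bP^1\dashrightarrow Y$ a dominant rational map which is non-constant on $\{u\}\times \bP^1$ for general $u\in U$. Then for general $u$, the morphism $g=\Psi(u,\cdot)\colon \bP^1\to Y$ satisfies $\deg g^*L\geq2$.
\end{lem}
\begin{proof}
The indeterminacy locus has codimension at least $2$, so $\Psi$ is a morphism after shrinking $U$. For general $u$, the differential
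$$d\Psi\colon T_{\bP^1}\oplus\OO_{\bP^1}^{\oplus\dim U}\to g^*T_Y$$
is generically surjective and is non-zero on $T_{\bP^1}$. Keeping two suitable trivial summands, we get a generically bijective map $T_{\bP^1}\oplus\OO_{\bP^1}^{\oplus2}\to g^*T_Y$. Its determinant shows that $\deg g^*(-K_Y)\geq 2$. Also $\deg g^*E\geq0$, because $g(\bP^1)\not\subset\Supp E$.
\end{proof}

Choose divisors $D_1,\dots,D_\rho$ whose classes generate $\Pic(Y)$. For $a\in\bZ^\rho$ write $D_a=\sum a_iD_i$, and consider the sheaf of graded algebras
$$\cR=\bigoplus_{a\in\bZ^\rho}\OO_Y(D_a).$$
On an open set $U$ where each $\OO_Y(D_i)$ has a generator $z_i$, we have $\cR|_U=\OO_U[z_1^{\pm1},\dots,z_\rho^{\pm1}]$. Let $\cE$ be the sheaf of $\bC$-derivations of $\cR$ of degree $0$. On $U$, such a derivation is uniquely written as $v+\sum f_iz_i\frac{\partial}{\partial z_i}$ with a vector field $v$ and functions $f_i$. So restriction to $\OO_Y\subset\cR$ gives an exact sequence of vector bundles
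\begin{equation}\label{eq euler}
0\to\OO_Y^{\oplus\rho}\to\cE\to T_Y\to0.
\end{equation}
The kernel is trivial because $z_i\frac{\partial}{\partial z_i}$, which multiplies $\OO_Y(D_a)$ by $a_i$, is globally defined. This is the generalized Euler sequence (cf.\ \cite{Jac94, KW15}).

The next theorem is the heart of the proof.

\begin{thm}\label{thm rank one}
If $\OO_Y(A)\subset\cE$ is an invertible subsheaf, then $A\cdot L^2\leq\frac12L^3$.
\end{thm}
\begin{proof}
We may assume that $A\cdot L^2>0$ and that $A=D_a$ for some $a$. The inclusion is a global section of $\cE\otimes\OO_Y(-D_a)$, that is, a derivation $\partial$ of $\cR$ of degree $-a$. Since $A\cdot L^2>0$, there is no non-zero map $\OO_Y(A)\to\OO_Y$. So $\partial$ is non-zero on $\OO_Y$ by \eqref{eq euler}.

Take $m>0$ such that $mL$ is integral and $|mL|$ defines a birational morphism $\phi\colon Y\to Z\subset\bP^N$. Choose $b$ with $D_b\sim mL$, and write $\phi=[s_0:\dots:s_N]$ for a basis $s_0,\dots,s_N$ of $H^0(Y,D_b)$. Then
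$$\partial^js_i\in H^0(Y,D_b-jA),$$
and this space is zero if $(mL-jA)\cdot L^2<0$. So there is a largest integer $k\geq 0$ such that $\partial^ks_i\neq0$ for some $i$, and
$$k\,(A\cdot L^2)\leq mL^3.$$
It remains to show that $k\geq2m$.

Fix an affine open set $U$ with generators $z_1,\dots,z_\rho$ as above. By the Leibniz rule, $\exp(t\partial)\colon\cR(U)\to\cR(U)[[t]]$ is a homomorphism of $\bC$-algebras. Hence the polynomials
$$p_i(u,t)=\big(\exp(t\partial)s_i\big)\big|_{z=1}=\sum_{j=0}^k\frac{t^j}{j!}\,(\partial^js_i)\big|_{z=1}\in\OO_Y(U)[t]$$
satisfy every homogeneous equation satisfied by the $s_i$. They define a rational map
$$\Phi=[p_0:\dots:p_N]\colon U\times\bP^1\dashrightarrow Z,$$
which is dominant because $\Phi(u,0)=\phi(u)$. Moreover,
$$\frac{d}{dt}\Big(\frac{p_i}{p_0}\Big)\Big|_{t=0}=\partial\Big(\frac{s_i}{s_0}\Big)\Big|_{z=1}.$$
The functions $s_i/s_0$ generate $\bC(Y)$, so some $\partial(s_i/s_0)$ is non-zero. Being homogeneous, it remains non-zero at $z=1$. Thus $\Phi(u,\cdot)$ is non-constant for general $u$.

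Now apply Lemma~\ref{lem curves} to $\Psi=\phi^{-1}\circ\Phi$. For general $u$ and $g=\Psi(u,\cdot)$, the map $\phi\circ g$ is given by polynomials of degree at most $k$. Therefore
$$k\geq\deg(\phi\circ g)^*\OO_{\bP^N}(1)=m\deg g^*L\geq 2m,$$
as required.
\end{proof}

\section{Proof of the main theorem}\label{sec 4}

\subsection{A reduction step}\label{subsec reduction}
Let $X$ be a canonical weak $\bQ$-Fano $3$-fold. It has a projective crepant model which is $\bQ$-factorial and terminal (\cite[Theorems~6.23 and~6.25]{KM}). Passing to this model changes neither $(-K_X)^3$ nor $h^0(X,-K_X)$. So for the rest of the paper we assume that $X$ is $\bQ$-factorial and terminal. In particular, its singularities are isolated.

Fix a projective resolution $\pi\colon Y\to X$ which is an isomorphism over the smooth locus, and put
$$L=-\pi^*K_X,\qquad E=K_Y+L,\qquad V=L^3=(-K_X)^3.$$
Then $E\geq0$, and $L$ is big and semi-ample by the base point free theorem. By Kawamata--Viehweg vanishing and the rationality of terminal singularities, $H^i(Y,\OO_Y)=H^i(X,\OO_X)=0$ for $i>0$. So $\Pic(Y)\simeq H^2(Y,\bZ)$ is finitely generated, and Section~\ref{sec 3} applies to $(Y,L)$.

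Since $\pi(\Supp E)$ is finite, the $1$-cycle $E\cdot L$ is numerically trivial. Together with \eqref{eq c1c2} and $\chi(\OO_X)=1$, this gives
\begin{equation}\label{eq numbers}
-K_Y\cdot L^2=K_Y^2\cdot L=V,\qquad c_2(Y)\cdot L\leq24.
\end{equation}

\subsection{Quotients of the tangent bundle}
The following proposition also follows from \cite[Theorem~1.4]{Ou23}. Since $-K_X$ is big, we can instead test a sheaf of forms on a Mori fiber, in the spirit of \cite{KK10}.

\begin{prop}\label{prop quotient}
Every coherent quotient $\cQ$ of $T_Y$ satisfies $c_1(\cQ)\cdot L^2\geq0$.
\end{prop}
\begin{proof}
A torsion sheaf has effective first Chern class, so we may assume that $\cQ$ is torsion-free of rank $q>0$. Then $(\det\cQ)^{-1}\subset\Omega_Y^q$. This gives a non-zero map $\OO_X(A)\to\Omega_X^{[q]}$, where $A=-\pi_*c_1(\cQ)$. By the projection formula, it suffices to show that $-A$ is pseudo-effective.

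Suppose that it is not. Write $-K_X\sim_\bQ H+G$ with $H$ ample, $G\geq0$ and $(X,G)$ klt. For small rational $\epsilon>0$ the divisor $H-\epsilon A$ is ample, so there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\bQ-\epsilon A$. As this divisor is not pseudo-effective, some $(K_X+\Delta)$-MMP $X\dashrightarrow X'$ ends with a Mori fiber space $X'\to S$ (\cite[Corollary~1.3.3]{BCHM}). Here $X'$ is $\bQ$-factorial and klt, $-K_{X'}$ is big, and the pushforward $A'$ of $A$ is ample over $S$. The MMP extracts no divisors, so we still have a non-zero map $\OO_{X'}(A')\to\Omega_{X'}^{[q]}$.

Let $F$ be a general fiber of $X'\to S$. It is klt of positive dimension, and $-K_F$ is big. Outside a subset of codimension at least $2$ in $F$, there is an exact sequence of vector bundles
$$0\to\OO_F^{\oplus\dim S}\to\Omega^1_{X'}|_F\to\Omega_F^1\to0.$$
There $\Omega_{X'}^q|_F$ has a filtration whose quotients are direct sums of bundles $\Omega_F^p$. Hence there is a non-zero map $\OO_F(A'|_F)\to\Omega_F^{[p]}$ for some $p\leq\dim F$. Lemma~\ref{lem forms} forces $p=\dim F$. Then $K_F$ is big, which is impossible as $-K_F$ is big.
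\end{proof}

\subsection{Proofs of Theorem~\ref{mainthm} and Corollary~\ref{maincor}}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\cG_1,\dots,\cG_l$ be the Harder--Narasimhan factors of the bundle $\cE$ in \eqref{eq euler}, with ranks $n_i$ and slopes $\mu_1>\dots>\mu_l$. The bundles $\cE$ and $T_Y$ have the same Chern classes, so $\sum n_i\mu_i=V$ by \eqref{eq numbers}.

First, all $\mu_i$ are non-negative. Indeed, the image of $\OO_Y^{\oplus\rho}$ in the quotient $\cG_l$ of $\cE$ is globally generated, so it has non-negative degree. The cokernel is a quotient of $T_Y$, so it has non-negative degree by Proposition~\ref{prop quotient}. Hence $\mu_l\geq0$.

Next, $\mu_1\leq V/2$. If $n_1\geq2$, this follows from $n_1\mu_1\leq V$. If $n_1=1$, then $\cG_1$ is a saturated subsheaf of rank one of a vector bundle on a smooth variety. So it is invertible, and Theorem~\ref{thm rank one} applies.

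Finally, $c_1^2-2c_2=2\operatorname{ch}_2$ is additive in exact sequences. By \eqref{eq numbers} and Lemma~\ref{lem bogomolov},
\begin{align*}
V-48&\leq\big(K_Y^2-2c_2(Y)\big)\cdot L=\sum_i\big(c_1(\cG_i)^2-2c_2(\cG_i)\big)\cdot L\\
&\leq\frac1V\sum_in_i\mu_i^2\leq\frac{\mu_1}{V}\sum_in_i\mu_i=\mu_1\leq\frac V2.
\end{align*}
Thus $V\leq96$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
As in Section~\ref{subsec reduction}, we may take $X$ terminal. Kawamata--Viehweg vanishing gives $h^0(X,-K_X)=\chi(\OO_X(-K_X))$. By \eqref{eq chi} and Theorem~\ref{mainthm}, this is at most $\frac12\cdot 96+3=51$.
\end{proof}

\end{document}
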